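# A short proof that separation fails for radial Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perelmuter recently showed that for $d\ge5$ there is a radial potential $0\le V\in L^\infty_{\rm loc}(\mathbb R^d\setminus\{0\})\cap L^1(\mathbb R^d)$ for which $V(-\Delta\dotplus V)^{-1}$ is not bounded on $L^2(\mathbb R^d)$. We prove this by cutting off a piecewise quadratic function and dilating it. No Schrödinger equation has to be solved, and no analysis at the singular point is needed. The proof works for all $d\ge3$ and gives a potential in $L^p$ for every $1\le p<d/2$. For $d\ge5$, this is the optimal range in which separation can fail.

## 1. Introduction

Let $0\le V\in L^1_{\rm loc}(\mathbb R^d)$, and write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$. The form sum $H=-\Delta\dotplus V$ is the self-adjoint operator associated with the form
$$
q[\varphi]=\int_{\mathbb R^d}\bigl(|\nabla\varphi|^2+V|\varphi|^2\bigr)\,dx,\qquad \mathcal D(q)=H^1(\mathbb R^d)\cap L^2(V\,dx).
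$$
Let $\mathcal D(V)=\{\varphi\in L^2:V\varphi\in L^2\}$. Let $S=-\Delta+V$ be the operator sum, with domain $\mathcal D(S)=H^2(\mathbb R^d)\cap\mathcal D(V)$. We use only three facts about $H$, all immediate from its definition.

- $H$ extends $S$. Indeed, $\mathcal D(S)\subset\mathcal D(q)$, and integration by parts gives $q(\varphi,\chi)=\langle S\varphi,\chi\rangle$ for $\varphi\in\mathcal D(S)$ and $\chi\in\mathcal D(q)$.
- $H+\mu$ is injective for $\mu\ge0$, since $q\geq 0$ and $q[\varphi]=0$ forces $\varphi=0$. So $(H+\mu)^{-1}$ is defined on the range of $H+\mu$.
- $H$ is closed, because it is self-adjoint.

Following Everitt and Giertz [3], $H$ is called *separated* if $\mathcal D(H)\subset\mathcal D(V)$.

### Previous results

Simon [7] conjectured that $S$ is closed whenever $d\ge5$ and $V\ge0$ is radial and bounded on every closed set avoiding the origin. He also showed that this statement is false for $d=4$. (We follow the account of the conjecture in [5].) Perelmuter gave the counterexample for $d\ge5$.

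**Theorem (Perelmuter [5, Theorem 1]).** *For $d\ge5$ there is a radial potential $0\le V\in L^\infty_{\rm loc}(\mathbb R^d\setminus\{0\})\cap L^1(\mathbb R^d)$ such that $V(-\Delta\dotplus V)^{-1}$ is not bounded on $L^2(\mathbb R^d)$.*

His is the only earlier proof known to me. He takes a potential $V\notin L^2$ supported on thin spherical shells accumulating at the origin, and solves $Hu=\mathbf 1_{\{1\le|x|\le2\}}$. This requires:

- a Volterra equation and Gronwall's inequality;
- a bound on the derivative of the solution near the origin;
- a lemma matching solutions on three regions;
- removal of the singularity at the origin;
- the theorem that $C_c^\infty(\mathbb R^d)$ is a form core.

### What is new

The proof below needs none of these steps, and it gives a stronger statement.

**Theorem 1.** *Let $d\ge3$. Define*
$$
V(x)=k\,4^k\quad\text{if }\ 1\le 2^k|x|\le1+\tfrac1k\ \text{ for some integer }k\ge2,
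$$
*and $V(x)=0$ otherwise. Then $V$ is radial, nonnegative and bounded outside every neighbourhood of the origin, and $V\in L^p(\mathbb R^d)$ for all $1\le p<d/2$. Moreover:*

*(a) $V(H+\mu)^{-1}$ is not bounded on $L^2(\mathbb R^d)$ for any $\mu\ge0$;*

*(b) there is $u\in\mathcal D(H)$ with $Vu\notin L^2(\mathbb R^d)$;*

*(c) the operator sum $S$ is not closed.*

Part (a) with $\mu=0$, together with the case $p=1$, contains Perelmuter's theorem. Part (b) is the form in which he proves it. Part (c) contradicts Simon's conjecture as literally stated. For $d\ge5$ our potential belongs to $L^2$, unlike the one in [5].

The idea of using thin shells accumulating at the origin is Perelmuter's. One-dimensional examples of non-separation go back to Everitt and Giertz [4]. Our test function is a rounded version of the corner prescribed by the familiar jump condition $g'(1+)-g'(1-)=g(1)$ for a $\delta$-potential at $r=1$ (see [1]). Cutting off a local solution is a standard way to build counterexamples; see Shen [6, §7] and Dziubański [2, §3]. Here an approximate solution near a single shell is enough.

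## 2. Proof of Theorem 1

We write $r=|x|$ and identify radial functions with their profiles, so that $\Delta=\partial_r^2+\frac{d-1}{r}\partial_r$. Let $\omega$ be the area of the unit sphere in $\mathbb R^d$.

### Step 1. One shell

For an integer $k\ge2$ put
$$
W_k=k\,\mathbf 1_{[1,\,1+1/k]},\qquad g_k(r)=1+\int_0^r(r-s)\,W_k(s)\,ds .
$$
Then $g_k=1$ on $[0,1]$, $0\le g_k'\le1$, and $g_k''=W_k$ almost everywhere. Hence $1\le g_k\le2$ on $[0,2]$, and $g_k-1\le1/k$ on the support of $W_k$. This gives the cancellation on which the proof rests:
$$
0\le -g_k''+W_kg_k=W_k\,(g_k-1)\le1. \tag{1}
$$

Fix a nonnegative $\zeta\in C_c^\infty\bigl((\tfrac34,2)\bigr)$ with $\zeta=1$ on $[1,\tfrac32]$, and set $\psi_k=\zeta g_k$. As a function on $\mathbb R^d$, $\psi_k$ has compact support and Lipschitz gradient, so $\psi_k\in H^2(\mathbb R^d)$. By the product rule,
$$
(-\Delta+W_k)\psi_k=\zeta\,(-g_k''+W_kg_k)-2\zeta'g_k'-\zeta''g_k-\frac{d-1}{r}\,(\zeta'g_k+\zeta g_k').
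$$
Every term on the right is supported in $\frac34<r<2$ and is bounded uniformly in $k$, by (1) and the bounds on $g_k$ and $g_k'$. On the other hand, $W_k\psi_k\ge k$ on the shell $1\le r\le1+1/k$, which has volume at least $\omega/k$. So, with $C$ independent of $k$,
$$
\|\psi_k\|+\|(-\Delta+W_k)\psi_k\|\le C,\qquad \|W_k\psi_k\|\ge\sqrt{\omega k}. \tag{2}
$$

### Step 2. Dilation

The potential in the theorem is
$$
V(x)=\sum_{k\ge2}4^k\,W_k(2^k|x|).
$$
Its $k$-th term is supported in $1\le2^k|x|\le\frac32$, and all the other terms vanish on the annulus $\frac34<2^k|x|<2$. Outside any neighbourhood of the origin only finitely many terms are nonzero, so $V$ is bounded there. For $1\le p<d/2$,
$$
\int_{\mathbb R^d}V^p\,dx\le 2^{d-1}\omega\sum_{k\ge2}k^{p-1}\,2^{-k(d-2p)}<\infty .
$$

Let $(U_kf)(x)=2^{kd/2}f(2^kx)$, a unitary operator on $L^2(\mathbb R^d)$, and put $\varphi_k=4^{-k}U_k\psi_k$. This function is supported in the annulus $\frac34<2^k|x|<2$, so
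$$
V\varphi_k=U_k(W_k\psi_k),\qquad \Delta\varphi_k=U_k(\Delta\psi_k).
$$
Thus $\varphi_k\in\mathcal D(S)\subset\mathcal D(H)$, and (2) gives
$$
\|\varphi_k\|+\|H\varphi_k\|\le C,\qquad\|V\varphi_k\|\ge\sqrt{\omega k}. \tag{3}
$$
The functions $f_k=(H+\mu)\varphi_k$ are therefore bounded in $L^2$, while $\|V(H+\mu)^{-1}f_k\|=\|V\varphi_k\|\to\infty$. This proves (a), and with it Perelmuter's theorem.

### Step 3. Parts (b) and (c)

Put $u_N=\sum_{j=1}^N j^{-2}\varphi_{2^j}\in\mathcal D(S)$. By (3), both $u_N$ and $Su_N=Hu_N$ converge in $L^2$. Since $H$ is closed, $u=\lim u_N$ belongs to $\mathcal D(H)$. All the $\varphi_k$ are nonnegative, so for every $j\geq 1$,
$$
\|Vu\|\ge j^{-2}\|V\varphi_{2^j}\|\ge\sqrt\omega\,j^{-2}\,2^{j/2}.
$$
Hence $Vu\notin L^2$, which is (b). Finally, $u_N\to u$ and $Su_N$ converges, but $u\notin\mathcal D(S)$. This is (c). $\blacksquare$

## 3. Two remarks

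Neither remark is used in the proof above.

**1. The range $p<d/2$ is optimal for $d\ge5$.** Suppose $0\le V\in L^{d/2}(\mathbb R^d)$. Hölder's inequality and the Sobolev inequality $\|\varphi\|_{2d/(d-4)}\le C_d\|\Delta\varphi\|$ give
$$
\|V\varphi\|\le C_d\,\bigl\|V\mathbf 1_{\{V>t\}}\bigr\|_{d/2}\,\|\Delta\varphi\|+t\|\varphi\|,\qquad\varphi\in H^2(\mathbb R^d),\ t>0 .
$$
For large $t$, the coefficient of $\|\Delta\varphi\|$ is less than $1$. By the Kato–Rellich theorem, $S$ is self-adjoint on $H^2(\mathbb R^d)$, and therefore $S=H$. So neither (b) nor (c) can hold for a potential in $L^{d/2}$.

**2. The argument also applies to Perelmuter's own potential.** Step 1 works for any $W=h\mathbf 1_{[1,1+w]}$ with $w\le\frac12$ and $hw\le1$. The expression in (1) is then at most $(hw)^2\le1$, and the lower bound in (2) becomes $\sqrt{\omega h^2w}$.

The $n$-th shell in [5] has inner radius $r_n=2^{-n}$, width $r_n^{d-1}$ and height $\lambda r_n^{1-d}$, where $\lambda>0$ is fixed. After dilation to radius $1$, it has $w=r_n^{d-2}$ and $h=\lambda r_n^{3-d}$. Thus $hw=\lambda r_n\le1$ for large $n$, and $h^2w=\lambda^2r_n^{4-d}\to\infty$ when $d\ge5$. Steps 2 and 3 then give (a)–(c) for that potential too.
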